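\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=3cm,right=3cm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\We}{\mathrm{We}}
\newcommand{\Di}{\mathrm{D}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

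\begin{document}

\title[Viscoelastic flows over a rough wall]{Viscoelastic flows over a rough wall:\\ a short proof of the expansion at any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chupin and Martin on the expansion, at any order in the roughness size $\eps$, of a stationary diffusive Oldroyd flow in a channel with a periodic rough wall. All the correctors are produced by one induction step, which is a congruence in an algebra of two-scale functions. Their decay follows from one scalar lemma, and the bound on the remainder from one energy inequality.
\end{abstract}

\maketitle

\section{Introduction}

A finely corrugated wall acts on a viscous flow through a boundary layer. For Newtonian fluids and periodic walls, this layer and the resulting wall laws were analysed by Achdou, Pironneau and Valentin \cite{APV} and by J\"ager and Mikeli\'c \cite{JM}. Correctors of higher order appear in the work of Bresch and Milisic \cite{BM}, and Higaki and Zhuge \cite{HZ} have built them at every order for the Stokes system.

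Less is known for non-Newtonian fluids. Viscosities depending on the shear rate are studied in \cite{GW}. Elastic effects were treated by Chupin and Martin \cite{CM}, for the Oldroyd model with stress diffusion. Their main result \cite[Theorem 2 and Corollary 3]{CM} concerns a two-scale expansion of the velocity and the stress, truncated at an arbitrary order $N$. If the errors are written $\eps^N\cR$ and $\eps^N\cS$, then, for small data and small $\eps$,
\begin{equation}\label{eq:CM}
\|\nabla\cR\|_{L^2}+\|\cS\|_{H^1}\le C\eps^{-1}.
\end{equation}
We know of no other proof than theirs. It expands the equations at every order, studies the layers in Fourier variables with the help of \cite{CM12,C12}, derives a system for the remainder, lifts its data with the Bogovskii operator, and solves it by iteration. A last argument shows that the hierarchy is not circular.

In this paper we prove \eqref{eq:CM} by a shorter route.
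\begin{itemize}
\item The hierarchy is never expanded. We show that the leading part of the residual of an approximation can always be cancelled. The computation takes place modulo an ideal which absorbs every nonlinear or coupling term containing a layer.
\item Each layer is a finite sum of products of a slow and a fast function, so that no regularity with respect to a parameter is needed. Passing through the vorticity reduces all decay estimates to one scalar statement.
\item Every divergence is lifted by the same explicit antiderivative.
\item No system is written or solved for the remainder. The approximation is compared directly with the exact solution.
\end{itemize}

The ansatz, the two types of elementary problems, and the choice of the macroscopic Neumann datum by a compatibility condition are due to \cite{CM}. The energy inequality is the one behind the uniqueness proof in \cite{CM13}, which follows the classical Navier--Stokes argument \cite{Te}. Cancelling residuals one after the other goes back to Vishik and Lyusternik \cite{VL}; see also \cite{MNP}. The antiderivative is a variant of the integration along fibres used for the Poincar\'e lemma with compact supports \cite{BT}. Apart from textbook functional analysis, the only outside result needed is elliptic regularity, recalled in Section~\ref{sec:model}.

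Two points about the statement should be made at once. First, we assume smallness of the data, as does the proof in \cite{CM}. Second, our source terms are generated by the induction and are not copied from \cite{CM}, where a term is missing from the divergence equations. Section~\ref{sec:ident} shows that this correction is necessary, and that our coefficients are the only ones for which the theorem can hold. Numbers and formulas quoted from \cite{CM} refer to its arXiv version.

Section~\ref{sec:model} presents the model and its small solution. Section~\ref{sec:exp} introduces the ansatz and the elementary problems, which are solved in Section~\ref{sec:elem}. The main result, Theorem~\ref{thm:main}, is proved in Section~\ref{sec:err}. Sections~\ref{sec:algo} and~\ref{sec:rem} contain complements that are not used in the proof.

\section{The Oldroyd system with stress diffusion: setting of the problem}\label{sec:model}

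Let $d\in\{1,2\}$, $\T=\R/\mathbb Z$, and let $H\in C^\infty(\T^d)$ be positive. The number $\eps$ is the inverse of an integer, with $\eps\max H\le1$. The fluid occupies
\[
\omega_\eps=\{z=(x,y)\in\T^d\times\R:\ -\eps H(x/\eps)<y<1\},
\]
with upper wall $\gamma^+$ and lower wall $\gamma_\eps^-$. The value $\eps=0$ refers to the flat channel $\omega_0=\T^d\times(0,1)$. All these domains lie in $\omega_*=\T^d\times[-1,1]$, and the force $f$ is smooth on $\omega_*$. The velocity $u$, the pressure $p$ and the symmetric stress $\sigma$ satisfy
\begin{equation}\label{eq:pb}
\left\{\begin{aligned}
\Rey\,u\cdot\nabla u-(1-r)\Delta u+\nabla p&=\dv\sigma+f,\quad \dv u=0&&\text{in }\omega_\eps,\\
\We\,(u\cdot\nabla\sigma+g_a(\nabla u,\sigma))+\sigma-\Di\Delta\sigma&=2r\,\mathbb D(u)&&\text{in }\omega_\eps,\\
u=0,\quad\partial_n\sigma&=0&&\text{on }\partial\omega_\eps.
\end{aligned}\right.
\end{equation}
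Here $\Rey,\We\ge0$, $\Di>0$, $0<r<1$, $|a|\le1$, and
$g_a(\nabla u,\sigma)=\sigma\mathbb W-\mathbb W\sigma-a(\sigma\mathbb D+\mathbb D\sigma)$, where $\mathbb D=\mathbb D(u)$ and $\mathbb W$ are the symmetric and skew parts of $\nabla u$.

With $v=(u,\sigma)$, the momentum and constitutive equations read $\cE(v,p)=0$, where
\begin{gather*}
\cE(v,p)=\cP(v,p)+\Lambda v+B(v,v)-(f,0),\\
\cP(v,p)=\bigl(-(1-r)\Delta u+\nabla p,\,-\Di\Delta\sigma\bigr),\qquad
\Lambda v=\bigl(-\dv\sigma,\,\sigma-2r\mathbb D(u)\bigr),\\
B(v,v')=\bigl(\Rey\,u\cdot\nabla u',\,\We\,(u\cdot\nabla\sigma'+g_a(\nabla u,\sigma'))\bigr).
\end{gather*}
Note that $\Lambda$ and $B$ involve derivatives of order at most one.

Let $\cV_\eps$ be the space of pairs $\phi=(\varphi,\tau)\in H^1_0(\omega_\eps)\times H^1(\omega_\eps)$ with $\dv\varphi=0$ and $\tau$ symmetric, with the norm $\|\phi\|^2=2r\|\nabla\varphi\|_{L^2}^2+\|\tau\|_{H^1}^2$. For $h=(h',h'')$, put $\langle h,\phi\rangle=\int_{\omega_\eps}(2r\,h'\cdot\varphi+h'':\tau)$. For any $v\in H^1(\omega_\eps)$, put
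\begin{align*}
\mathfrak a(v,\phi)&=\int_{\omega_\eps}\bigl(2r(1-r)\nabla u:\nabla\varphi+\Di\,\nabla\sigma:\nabla\tau\bigr)+\langle\Lambda v,\phi\rangle,\\
E_\eps(v)\phi&=\mathfrak a(v,\phi)+\langle B(v,v)-(f,0),\phi\rangle.
\end{align*}
A weak solution of \eqref{eq:pb} is an element $v\in\cV_\eps$ such that $E_\eps(v)$ vanishes on $\cV_\eps$.

The maps $\Theta_\eps(x,t)=(x,\,t-(1-t)\eps H(x/\eps))$ from $\omega_0$ onto $\omega_\eps$ are bi-Lipschitz, uniformly in $\eps$. Hence the Poincar\'e inequality, the trace inequality and the embedding $H^1\subset L^4$ hold with uniform constants. In particular $E_\eps:H^1\to\cV_\eps'$ is Lipschitz on bounded sets, uniformly in $\eps$. Integration by parts gives $\langle\Lambda v,v\rangle=\|\sigma\|_{L^2}^2$ on $\cV_\eps$. Thus, for $v,v',\phi\in\cV_\eps$,
\begin{equation}\label{eq:forms}
\mathfrak a(v,v)\ge m\|v\|^2,\qquad|\langle B(v,v'),\phi\rangle|\le\kappa\|v\|\,\|v'\|\,\|\phi\|,
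\end{equation}
where $m=\min(1-r,\Di)$ and $\kappa=C_*(\Rey+\We)$, with $C_*$ depending only on $r$ and $H$. Since $B(v,v)-B(v',v')=B(v,v-v')+B(v-v',v')$, it follows that
\begin{equation}\label{eq:mono}
\bigl(E_\eps(v)-E_\eps(v')\bigr)(v-v')\ge\bigl(m-\kappa\|v\|-\kappa\|v'\|\bigr)\|v-v'\|^2.
\end{equation}

We assume throughout that, for all small $\eps$,
\begin{equation}\label{eq:small}
\kappa\rho_\eps\le\frac m4,\qquad\text{where }\rho_\eps=\frac{2\sqrt{2r}}{m}\|f\|_{H^{-1}(\omega_\eps)}
\end{equation}
and $H^{-1}$ carries the norm dual to $\|\nabla\cdot\|_{L^2}$. This holds if $f$ is small, and also if $\Rey$ and $\We$ are small. It implies the same inequality for $\eps=0$, because $\omega_0\subset\omega_\eps$.

We shall use classical elliptic regularity in the following form \cite{ADN,Ga}. Consider a weak $H^1$ solution of the Stokes--Dirichlet or Laplace--Neumann problem in a smooth bounded domain, with smooth divergence and boundary data. If the source belongs to $W^{s,q}$, where $s\ge0$ is an integer and $1<q<\infty$, then the solution belongs to $W^{s+2,q}$ and the pressure to $W^{s+1,q}$. The same is true locally, up to the boundary. Pressures are always recovered by de Rham's theorem \cite{Te}.

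\begin{theorem}[cf.\ \cite{CM13}]\label{thm:exist}
Under \eqref{eq:small}, problem \eqref{eq:pb} has exactly one weak solution with $\kappa\|v\|\le m/4$. This solution and its pressure are smooth up to the boundary.
\end{theorem}

\begin{proof}
Define $\Psi v\in\cV_\eps$ by $\mathfrak a(\Psi v,\phi)=\langle(f,0)-B(v,v),\phi\rangle$, using the Lax--Milgram lemma. On the ball $\|v\|\le\rho_\eps$, \eqref{eq:forms} gives $\|\Psi v\|\le\rho_\eps/2+\kappa\rho_\eps^2/m\le\rho_\eps$, and $\Psi$ has Lipschitz constant at most $2\kappa\rho_\eps/m\le1/2$. So $\Psi$ has a fixed point. Uniqueness follows from \eqref{eq:mono}.

The term $\Lambda v+B(v,v)$ lies in $L^{3/2}$, so $v\in W^{2,3/2}\subset W^{1,3}$. The term then lies in $L^2$, so $v\in H^2$. Finally, if $v\in H^s$ with $s\ge2$, it lies in $H^{s-1}$, so $v\in H^{s+1}$.
\end{proof}

This is the solution considered in \cite{CM}, whose Theorem~1 places it in the ball of radius $\rho_\eps$. From now on, $(v,p)$ denotes this solution in $\omega_\eps$, and $(v_0,p_0)$ the one in $\omega_0$.

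\section{Construction of the expansion}\label{sec:exp}

\subsection{Main ideas: ansatz and orders of magnitude}

The fast variable $Z=(X,Y)$ ranges over
\[
\Omega=\{(X,Y)\in\T^d\times\R:\ Y>-H(X)\},\qquad\Gamma=\partial\Omega.
\]
Put $\nu(X)=-(\nabla H(X),1)$, so that $\nu\dd X$ is the outward surface element of $\Gamma$. We write $\partial_\nu=\nu\cdot\nabla$ on $\Gamma$, and also on $\gamma_\eps^-$, where $\nu$ is evaluated at $x/\eps$. Fix a smooth function $\zeta$ on $\R$, equal to $1$ on $(-\infty,1/3]$ and to $0$ on $[2/3,\infty)$.

\begin{definition}
Let $\cB$ be the space of smooth functions on $\overline\Omega$ whose derivatives of all orders $\ge0$ are $O(\e^{-\delta Y})$ for every $\delta<2\pi$. A \emph{profile} is a finite sum $U=\sum_i\phi_i(x)\Phi_i(Z)$ with $\phi_i\in C^\infty(\T^d)$ and $\Phi_i\in\R+\cB$. It is \emph{decaying} if all the $\Phi_i$ belong to $\cB$. We write $U^\infty(x)$ for its limit as $Y\to\infty$, and $U^\eps(z)=U(x,z/\eps)$.
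\end{definition}

Vectors and tensors are treated componentwise. The ansatz of \cite{CM} is
\begin{equation}\label{eq:ansatz}
\begin{gathered}
u=\sum_{j=0}^N\eps^j(u_j+U_j^\eps)+\eps^N\cR,\qquad
\sigma=\sum_{j=0}^N\eps^j(\sigma_j+\Sigma_j^\eps)+\eps^N\cS,\\
p=\sum_{j=0}^N\eps^j(p_j+P_{j+1}^\eps)+\eps^N\cQ,
\end{gathered}
\end{equation}
with $U_0=0$ and $\Sigma_0=0$. The functions $u_j,p_j,\sigma_j$ will be smooth on $\omega_*$, the $U_j$ will be profiles, and the $P_j,\Sigma_j$ decaying profiles. We set $V_j=(U_j,\Sigma_j)$.

\begin{definition}
We use four classes of $\eps$-dependent functions on $\overline{\omega_\eps}$. The class $\cO$ consists of the polynomials in $\eps$ with coefficients in $C^\infty(\omega_*)$. The class $\cL$ consists of the finite sums of terms $\phi\,\Phi^\eps$ with $\phi\in\cO$ and $\Phi\in\cB$. Finally,
\[
\cA=\cO+\cL,\qquad\cI=\eps\cO+\cL.
\]
\end{definition}

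\begin{lemma}\label{lem:rules}
Let $\phi\in C^\infty(\omega_*)$ and let $\Phi$ be a decaying profile.
\begin{enumerate}
\item[(a)] $\cA$ is an algebra, and $\cL$, $\cI$ are ideals of $\cA$. The elements of $\eps\cA$ and their first derivatives belong to $\cI$.
\item[(b)] $\phi\,\Phi^\eps\equiv\phi(x,0)\Phi^\eps$ modulo $\eps\cL$. Hence every element of $\cL$ is congruent modulo $\eps\cL$ to $F^\eps$, for some decaying profile $F$.
\item[(c)] If $\phi$ vanishes in $\omega_0$, then $\phi\in\eps\cL$.
\item[(d)] Elements of $\cA$ are $O(1)$ in $C^0$ and $O(\eps^{-1})$ in $C^1$. Elements of $\cI$ are $O(\eps)$ in $L^1$ and $O(\sqrt\eps)$ in $L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $\cB$ is stable under products, derivatives and multiplication by $Y$. This gives (a), and (d) follows from the decay in $Y$. For (b), write $\phi-\phi(x,0)=y\psi$ with $\psi$ smooth, and note that $y\psi\,\Phi^\eps=\eps\psi\,(Y\Phi)^\eps$. For (c), apply (b) to $\phi=\phi\,\zeta(y/\eps)$.
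\end{proof}

A membership or a congruence \emph{on $\gamma_\eps^-$} refers to traces. Since $\zeta(y/\eps)=1$ there, any element of $\cA$ and any smooth periodic function of $x/\eps$ belong to $\cL$ on $\gamma^-_\eps$.

\begin{definition}\label{def:order}
A smooth pair $(v^{(k)},p^{(k)})$, with $v^{(k)}=(u^{(k)},\sigma^{(k)})$, is an \emph{approximation of order $k$} if $u^{(k)}=0$ and $\partial_y\sigma^{(k)}=0$ on $\gamma^+$, and
\begin{align*}
\cE(v^{(k)},p^{(k)})&\in\eps^{k-1}\cI,&\dv u^{(k)}&\in\eps^k\cA&&\text{in }\omega_\eps,\\
u^{(k)}&\in\eps^{k+1}\cL,&\partial_\nu\sigma^{(k)}&\in\eps^k\cL&&\text{on }\gamma_\eps^-.
\end{align*}
\end{definition}

\subsection{Elementary problems}\label{sec:problems}

Take an approximation of order $k$. By Lemma~\ref{lem:rules}(b), there are $h_k,\ell_k\in C^\infty(\omega_*)$ and decaying profiles $F_k,G_k,K_k,A_k,M_k$ such that
\begin{equation}\label{eq:lead}
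\begin{aligned}
\cE(v^{(k)},p^{(k)})&\equiv-\eps^kh_k-\eps^{k-1}(F_k,G_k)^\eps&&\text{mod }\eps^k\cI,\\
\dv u^{(k)}&\equiv-\eps^k(\ell_k+K_k^\eps)&&\text{mod }\eps^{k+1}\cA,\\
u^{(k)}&\equiv-\eps^{k+1}A_k^\eps&&\text{mod }\eps^{k+2}\cL\text{ on }\gamma_\eps^-,\\
\partial_\nu\sigma^{(k)}&\equiv-\eps^kM_k^\eps&&\text{mod }\eps^{k+1}\cL\text{ on }\gamma_\eps^-.
\end{aligned}
\end{equation}
We start from $(v^{(0)},p^{(0)})=0$, which has order $0$, with $h_0=(f,0)$ and all other data equal to zero. Two problems cancel the right-hand sides of \eqref{eq:lead}.

\medskip\noindent\textbf{Macroscopic correction.} Find $\hat v_k=(\hat u_k,\sigma_k)$ and $p_k$ such that
\[
\mathrm{pb}^{(k)}\left\{\begin{aligned}
&\cP(\hat v_k,p_k)+\Lambda\hat v_k+B_k=h_k,\quad\dv\hat u_k=\ell_k\quad\text{in }\omega_0,\\
&\hat u_k=0\ \text{ on }\partial\omega_0,\quad\partial_n\sigma_k=0\ \text{ on }\gamma^+,\quad\partial_n\sigma_k=b_k\ \text{ on }\gamma_0^-.
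\end{aligned}\right.
\]
Here $B_0=B(\hat v_0,\hat v_0)$, $B_k=B(v_0,\hat v_k)+B(\hat v_k,v_0)$ for $k\ge1$, and
\begin{equation}\label{eq:bk}
b_k(x)=\int_{\T^d}M_k|_\Gamma\dd X+\Di^{-1}\int_\Omega G_k\dd Z.
\end{equation}
Problem $\mathrm{pb}^{(0)}$ is \eqref{eq:pb} in the flat channel, and we take $\hat v_0=v_0$. Each solution is extended smoothly to $\omega_*$, in an arbitrary way.

\medskip\noindent\textbf{Boundary layer correction.} With $x$ as a parameter and derivatives taken in $Z$, find $V_{k+1}$ and $P_{k+1}$ such that
\[
\mathrm{PB}^{(k+1)}\left\{\begin{aligned}
&\cP(V_{k+1},P_{k+1})=(F_k,G_k),\quad\dv U_{k+1}=K_k&&\text{in }\Omega,\\
&U_{k+1}=A_k+H\,\partial_y\hat u_k(x,0)&&\text{on }\Gamma,\\
&\partial_\nu\Sigma_{k+1}=M_k-\nu\cdot(\nabla\sigma_k)(x,0)&&\text{on }\Gamma.
\end{aligned}\right.
\]

The next approximation is
\begin{equation}\label{eq:update}
\begin{aligned}
v^{(k+1)}&=v^{(k)}+\eps^k\bigl(\hat v_k+\eps\,\zeta(y)V_{k+1}^\eps\bigr),\\
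p^{(k+1)}&=p^{(k)}+\eps^k\bigl(p_k+P_{k+1}^\eps\bigr).
\end{aligned}
\end{equation}
The cutoff preserves the conditions on $\gamma^+$. To return to the form \eqref{eq:ansatz}, we set
\begin{equation}\label{eq:uk}
u_k=\hat u_k+(\zeta(y)-1)U_k^\infty.
\end{equation}
Then $u_k=0$ on $\gamma_0^-$ and $u_k=-U_k^\infty$ on $\gamma^+$, as in \cite{CM}.

\section{Study of the elementary problems: solvability and decay}\label{sec:elem}

We begin with the antiderivative. Let $S=\{-\eta(x)<y<L\}$ be one of the domains $\omega_0$, $\omega_\eps$, $\Omega$, so that $L\in\{1,\infty\}$. Fix $\theta\in C_c^\infty(0,1)$ with integral $1$. Let $g$ be smooth on $\overline S$, with $g\in\cB$ if $S=\Omega$. Put
\begin{gather*}
\bar g(x)=\int_{-\eta(x)}^Lg\dd y,\qquad\Delta_x\psi=\bar g-\int_Sg\quad\text{on }\T^d,\\
Tg=\Bigl(\theta(y)\nabla_x\psi,\ \int_{-\eta(x)}^y\bigl(g(x,t)-\theta(t)\Delta_x\psi\bigr)\dd t\Bigr).
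\end{gather*}

\begin{lemma}\label{lem:T}
The field $Tg$ is smooth, has divergence $g$, and vanishes on the lower boundary. If $L=1$, it equals $(0,\int_Sg)$ on $\gamma^+$, and $\|Tg\|_{H^1}\le C\|g\|_{C^1}$ uniformly in $\eps$. If $S=\Omega$, then $Tg-(0,\int_\Omega g)\in\cB$.
\end{lemma}

\begin{proof}
The first assertions are read off the formula. For $y\ge1$ we have $Tg=(0,\int_Sg-\int_y^Lg\dd t)$, which gives the behaviour at the top. Since $\nabla\eta$ is bounded uniformly in $\eps$, both $\|\nabla_x\psi\|_{H^1}$ and $\|\Delta_x\psi\|_{C^1}$ are at most $C\|\bar g\|_{C^1}\le C\|g\|_{C^1}$. The $H^1$ bound follows.
\end{proof}

\begin{proposition}\label{prop:outer}
If $k\ge1$ and $\int_{\omega_0}\ell_k=0$, then $\mathrm{pb}^{(k)}$ has a smooth solution.
\end{proposition}

\begin{proof}
We seek $\hat v_k\in(T\ell_k,0)+\cV_0$ such that, for all $\phi=(\varphi,\tau)\in\cV_0$,
\[
\mathfrak a(\hat v_k,\phi)+\langle B(v_0,\hat v_k)+B(\hat v_k,v_0),\phi\rangle=\langle h_k,\phi\rangle+\Di\int_{\gamma_0^-}b_k:\tau.
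\]
By \eqref{eq:forms}, the left-hand side is coercive on $\cV_0$, with constant $m-2\kappa\|v_0\|\ge m/2$. So the Lax--Milgram lemma applies. As $v_0$ is smooth, $\hat v_k\in H^s$ implies $\Lambda\hat v_k+B_k\in H^{s-1}$, hence $\hat v_k\in H^{s+1}$.
\end{proof}

The decay of all the layers rests on the following lemma.

\begin{lemma}\label{lem:decay}
Let $W\in C^\infty(\overline\Omega)$ satisfy $\Delta W\in\cB$. If $W$ or $\nabla W$ is square integrable, then $W\in\R+\cB$.
\end{lemma}

\begin{proof}
For $Y\ge0$, let $W_j(Y)$ and $G_j(Y)$ be the Fourier coefficients in $X$ of $W$ and $G=\Delta W$. Fix $0<\delta<2\pi$. For $j=0$ we have
\[
W_0(Y)=\alpha+\beta Y+\int_Y^\infty(t-Y)G_0(t)\dd t,
\]
and square integrability forces $\beta=0$. For $j\ne0$, put $\lambda=2\pi|j|$. Then $W_j\in L^2(0,\infty)$ and $W_j''-\lambda^2W_j=G_j$, so
\[
W_j(Y)=W_j(0)\e^{-\lambda Y}-\frac1{2\lambda}\int_0^\infty\bigl(\e^{-\lambda|Y-t|}-\e^{-\lambda(Y+t)}\bigr)G_j(t)\dd t.
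\]
Therefore
\[
\e^{\delta Y}|W_j(Y)|\le|W_j(0)|+\frac1{\lambda^2-\delta^2}\sup_{t\ge0}\e^{\delta t}|G_j(t)|.
\]
The right-hand side decreases faster than any power of $|j|$. Hence $W-\alpha$ and all its $X$-derivatives are $O(\e^{-\delta Y})$. The equation $\partial_Y^2W=G-\Delta_XW$ extends this to derivatives of even order in $Y$. Odd orders follow from $|w'(Y)|\le2\sup_{[Y,Y+1]}(|w|+|w''|)$.
\end{proof}

\begin{proposition}\label{prop:layer}
Problem $\mathrm{PB}^{(k+1)}$ has a solution in which $U_{k+1}$ is a profile and $P_{k+1},\Sigma_{k+1}$ are decaying profiles.
\end{proposition}

\begin{proof}
The problem splits into a Stokes problem and a Neumann problem. Their data are finite sums of products $\phi(x)\Phi(Z)$. By linearity, it suffices to treat data in $\cB$ that do not depend on $x$.

\emph{Velocity.} We must solve $-(1-r)\Delta U+\nabla P=F$, $\dv U=K$, $U|_\Gamma=A$. Subtracting $A+T(K-\dv A)\in\R^{d+1}+\cB$ from $U$, we may assume $K=0$ and $A=0$. Consider the Hilbert space of divergence-free fields that vanish on $\Gamma$ and have their gradient in $L^2(\Omega)$. It contains a field $U$ such that, for all $\varphi$ in this space,
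\[
(1-r)\int_\Omega\nabla U:\nabla\varphi=\int_\Omega\widetilde F\cdot\partial_Y\varphi,\qquad\widetilde F=\int_Y^\infty F\dd t\in\cB.
\]
For compactly supported $\varphi$ the right-hand side is $\int_\Omega F\cdot\varphi$. We thus obtain a solution $(U,P)$, smooth on $\overline\Omega$.

We now apply Lemma~\ref{lem:decay} three times. The vorticity $W_{ij}=\partial_iU^{(j)}-\partial_jU^{(i)}$ lies in $L^2$, and the curl of the equation gives $\Delta W_{ij}\in\cB$. So $W_{ij}\in\R+\cB$. Next, $\Delta U^{(j)}=\sum_i\partial_iW_{ij}\in\cB$, so $U\in\R^{d+1}+\cB$. Finally, the equation gives $\nabla P\in\cB$, so $P\in\cB$ after subtracting a constant.

\emph{Stress.} Since $-\partial_y\sigma_k(x,0)=b_k$, the Neumann datum is
\[
M_k+\nabla H\cdot\nabla_x\sigma_k(x,0)-b_k,
\]
and the middle term has mean zero in $X$. In view of \eqref{eq:bk}, it suffices to solve, for scalar $G,M\in\cB$,
\[
-\Di\Delta\Sigma=G,\qquad\partial_\nu\Sigma=M-b,\qquad b=\int_{\T^d}M|_\Gamma\dd X+\Di^{-1}\int_\Omega G.
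\]
The field $J_0=(0,(b-M|_\Gamma)\zeta(Y))\in\cB$ satisfies $J_0\cdot\nu=M-b$ on $\Gamma$. By the choice of $b$, the function $g=-\Di^{-1}G-\dv J_0$ has integral zero. So $J=J_0+Tg$ belongs to $\cB$, has divergence $-\Di^{-1}G$, and has the same trace as $J_0$.

Let $\nabla\Sigma$ be the orthogonal projection of $J$ onto the closed subspace of gradients in $L^2(\Omega)$. For smooth $\tau$ with bounded support,
\[
\int_\Omega\nabla\Sigma\cdot\nabla\tau=\int_\Omega J\cdot\nabla\tau=\Di^{-1}\int_\Omega G\tau+\int_{\T^d}\bigl((M-b)\tau\bigr)\big|_\Gamma\dd X.
\]
Thus $\Sigma$ solves the problem and is smooth on $\overline\Omega$. By Lemma~\ref{lem:decay}, $\Sigma\in\cB$ after subtracting a constant.
\end{proof}

\section{Error estimates}\label{sec:err}

\subsection{Residual}

\begin{proposition}\label{prop:step}
The construction of Section~\ref{sec:problems} can be continued indefinitely. For every $k\ge1$, it yields an approximation of order $k$ with $v^{(k)}\in v_0+\eps\cA$.
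\end{proposition}

\begin{proof}
Suppose that the construction has reached order $k\ge0$. By Definition~\ref{def:order}, the flux of $u^{(k)}$ through $\partial\omega_\eps$ is $O(\eps^{k+1})$. By \eqref{eq:lead} and Lemma~\ref{lem:rules}(d), it also equals
\[
\int_{\omega_\eps}\dv u^{(k)}=-\eps^k\int_{\omega_0}\ell_k+O(\eps^{k+1}).
\]
Hence $\int_{\omega_0}\ell_k=0$. Both elementary problems are therefore solvable, by Theorem~\ref{thm:exist} and Propositions~\ref{prop:outer} and~\ref{prop:layer}.

Write $V=V_{k+1}$, $P=P_{k+1}$ and $\zeta=\zeta(y)$. We have $\zeta V^\eps\in\cA$, so $v^{(k+1)}\in v_0+\eps\cA$. The conditions on $\gamma^+$ clearly persist. The profile $\nabla_ZV$ is decaying, so the chain rule and Lemma~\ref{lem:rules}(b) give
\begin{equation}\label{eq:grad}
\nabla(\eps\zeta V^\eps)\equiv(\nabla_ZV)^\eps\quad\text{mod }\eps\cA.
\end{equation}
We check the four remaining conditions at order $k+1$.

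\emph{Equations.} Differentiating \eqref{eq:grad} and using Lemma~\ref{lem:rules}(a), we get
\[
\cP(\eps\zeta V^\eps,P^\eps)\equiv\eps^{-1}(F_k,G_k)^\eps\quad\text{mod }\cI.
\]
The operators $\Lambda$ and $B$ involve only a function and its gradient. By Lemma~\ref{lem:rules}(a), a term of $\eps\cA$ contributes nothing to either modulo the ideal $\cI$. Now the increment of $v^{(k)}$ lies in $\eps^k(\hat v_k+\eps\cA)$, while $v^{(k)}\in v_0+\eps\cA$ for $k\ge1$ and $v^{(0)}=0$. So the increment of $\Lambda v^{(k)}+B(v^{(k)},v^{(k)})$ is congruent to $\eps^k(\Lambda\hat v_k+B_k)$ modulo $\eps^k\cI$. Indeed, for $k\ge1$, the term quadratic in the increment belongs to $\eps^{2k}\cA\subset\eps^k\cI$. Adding \eqref{eq:lead}, we find
\[
\cE(v^{(k+1)},p^{(k+1)})\equiv\eps^k\bigl(\cP(\hat v_k,p_k)+\Lambda\hat v_k+B_k-h_k\bigr)\quad\text{mod }\eps^k\cI.
\]
The bracket is smooth on $\omega_*$ and vanishes in $\omega_0$. It belongs to $\cI$ by Lemma~\ref{lem:rules}(c).

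\emph{Divergence.} By \eqref{eq:lead}, \eqref{eq:grad} and Lemma~\ref{lem:rules}(c),
\[
\dv u^{(k+1)}\equiv\eps^k(\dv\hat u_k-\ell_k)+\eps^k(\dv_ZU_{k+1}-K_k)^\eps\equiv0\quad\text{mod }\eps^{k+1}\cA.
\]

\emph{Dirichlet condition.} Write $\hat u_k=y\psi$, where $\psi$ is smooth and $\psi(x,0)=\partial_y\hat u_k(x,0)$. On $\gamma_\eps^-$ we have $y=-\eps H(x/\eps)$, so Lemma~\ref{lem:rules}(b) gives
\[
u^{(k+1)}\equiv\eps^{k+1}\bigl(U_{k+1}-A_k-H\partial_y\hat u_k(x,0)\bigr)^\eps=0\quad\text{mod }\eps^{k+2}\cL.
\]

\emph{Neumann condition.} On $\gamma_\eps^-$, by \eqref{eq:grad} and Lemma~\ref{lem:rules}(b),
\[
\partial_\nu\sigma^{(k+1)}\equiv\eps^k\bigl(\nu\cdot\nabla_Z\Sigma_{k+1}-M_k+\nu\cdot(\nabla\sigma_k)(x,0)\bigr)^\eps=0\quad\text{mod }\eps^{k+1}\cL.\qedhere
\]
\end{proof}

\subsection{Lifting}

\begin{lemma}\label{lem:lift}
For $k\ge1$ there is $\tilde v\in\cV_\eps$ such that
\[
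\|\tilde v-v^{(k)}\|_{H^1}+\|E_\eps(\tilde v)\|_{\cV_\eps'}\le C_k\,\eps^{k-1}.
\]
\end{lemma}

\begin{proof}
On $\gamma_\eps^-$ we have $u^{(k)}=\eps^{k+1}w$ with $w\in\cL$. The field $u'=u^{(k)}-\eps^{k+1}\zeta(y)w$ vanishes on both walls. Its divergence belongs to $\eps^k\cA$, so it is $O(\eps^{k-1})$ in $C^1$, and it has integral zero. By Lemma~\ref{lem:T}, the pair $\tilde v=(u'-T\dv u',\,\sigma^{(k)})$ lies in $\cV_\eps$ and is $O(\eps^{k-1})$-close to $v^{(k)}$ in $H^1$.

For $\phi=(\varphi,\tau)\in\cV_\eps$, integration by parts gives
\[
E_\eps(v^{(k)})\phi=\langle\cE(v^{(k)},p^{(k)}),\phi\rangle+\Di\int_{\gamma_\eps^-}\partial_n\sigma^{(k)}:\tau.
\]
This is $O(\eps^{k-1})\|\phi\|$ by Definition~\ref{def:order} and Lemma~\ref{lem:rules}(d). Since $v^{(k)}$ is bounded in $H^1$, the Lipschitz property of $E_\eps$ transfers the bound to $\tilde v$.
\end{proof}

\subsection{Bound on the remainder}

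\begin{theorem}\label{thm:main}
Assume \eqref{eq:small}. Let $(u,p,\sigma)$ be the solution of \eqref{eq:pb} given by Theorem~\ref{thm:exist}. Let the coefficients in \eqref{eq:ansatz} be those of Section~\ref{sec:problems}; they depend neither on $\eps$ nor on $N$. For every $N\ge0$ there are $C_N$ and $\eps_N>0$ such that, for $\eps\le\eps_N$,
\[
\|\cR\|_{H^1(\omega_\eps)}+\|\cS\|_{H^1(\omega_\eps)}\le C_N\sqrt\eps.
\]
In particular \eqref{eq:CM} holds.
\end{theorem}

\begin{proof}
Let $k\ge2$, and let $\tilde v$ be given by Lemma~\ref{lem:lift}. Since $v^{(k)}-v_0\in\eps\cA$, Lemma~\ref{lem:rules}(a),(d) shows that $\tilde v-v_0$ is $O(\sqrt\eps)$ in $H^1(\omega_\eps)$. So $\|\tilde v\|$ tends to the norm of $v_0$ in $\cV_0$, and $\kappa\|\tilde v\|\le m/2$ for small $\eps$. As $\kappa\|v\|\le m/4$ and $E_\eps(v)=0$, inequality \eqref{eq:mono} gives
\[
\frac m4\|v-\tilde v\|^2\le-E_\eps(\tilde v)(v-\tilde v)\le C\eps^{k-1}\|v-\tilde v\|.
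\]
Therefore
\begin{equation}\label{eq:err}
\|v-v^{(k)}\|_{H^1(\omega_\eps)}\le C\eps^{k-1}.
\end{equation}

Take $k=N+2$. By \eqref{eq:update} and \eqref{eq:uk}, the difference between $v^{(N+2)}$ and the sums in \eqref{eq:ansatz} is
\[
\sum_{j=1}^N\eps^j(\zeta(y)-1)(V_j-V_j^\infty)^\eps+\text{an element of }\eps^{N+1}\cA.
\]
The first term is supported in $\{y\ge1/3\}$, so it is exponentially small in $C^1$. The second is $O(\eps^{N+1/2})$ in $H^1$, by Lemma~\ref{lem:rules}(a),(d). Dividing by $\eps^N$ ends the proof.
\end{proof}

\begin{corollary}
For every $N$, the expansion truncated at order $N$ approximates $(u,\sigma)$ within $O(\eps^{N+1/2})$ in $H^1(\omega_\eps)$.
\end{corollary}

The gain from $\eps^{-1}$ to $\sqrt\eps$ comes only from the usual device of computing more terms than are kept.

\section{Algorithm}\label{sec:algo}

The proof of Proposition~\ref{prop:step} is the following loop, started from zero.
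\begin{enumerate}
\item Read the data \eqref{eq:lead} from the current residual, and compute $b_k$ by \eqref{eq:bk}.
\item Solve $\mathrm{pb}^{(k)}$ in the flat channel.
\item Solve $\mathrm{PB}^{(k+1)}$, which amounts to finitely many problems in $\Omega$ independent of $x$.
\item Update the approximation by \eqref{eq:update}.
\end{enumerate}
No step refers to a later one. The first pass gives the flat flow and the layer with $U_1=H\partial_yu_0(x,0)$ and $\partial_\nu\Sigma_1=\nabla H\cdot\nabla_x\sigma_0(x,0)$ on $\Gamma$, in agreement with \cite{CM}.

\section{Concluding remarks}\label{sec:rem}

\subsection{Identification of the coefficients}\label{sec:ident}

Suppose that another family of coefficients gives remainders $\cR,\cS$ of size $O(\eps^{-1})$ in $L^2$ for every $N$. Write the difference of the two expansions as $\sum_j\eps^j(\phi_j+\Phi_j^\eps)$, where the limits at $Y=\infty$ have been moved into $\phi_j$, so that $\Phi_j$ decays.

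Assume that $\phi_i|_{\omega_0}=0$ and $\Phi_i=0$ for $i<j$. These terms are then smaller than any power of $\eps$ in $\omega_\eps$, and the choice $N=j+2$ gives $\|\phi_j+\Phi_j^\eps\|_{L^2}=O(\eps)$. Letting $\eps\to0$, we get $\phi_j=0$ in $\omega_0$. Since $\eps^{-1}\|\Phi_j^\eps\|_{L^2}^2$ tends to $\|\Phi_j\|_{L^2(\T^d\times\Omega)}^2$, we also get $\Phi_j=0$. The condition $u_j=0$ on $\gamma_0^-$ then separates $u_j$ from $U_j^\infty$. So the velocity and stress coefficients are unique, apart from their extensions to $y<0$, which do not matter.

The hierarchy printed in \cite{CM} imposes $\dv u_j=0$ and $\dv_ZU_j=0$ for all $j$. The truncated velocity then has divergence $\eps\dv_xU_1^\infty+O(\eps^2)$ in $\{y>1/2\}$, so \eqref{eq:CM} with $N=3$ would force $\dv_xU_1^\infty=0$. This fails in general: for constant $H$ we have $U_1=H\partial_yu_0(x,0)$, and the wall shear need not be divergence-free in $x$. In our construction the missing term is carried by $\ell_1=-\dv(\zeta(y)U_1^\infty)$ and $K_1=-\dv_x(U_1-U_1^\infty)$.

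\subsection{The pressure}

The pressure is not estimated in \eqref{eq:CM}, but a bound follows quickly. By \eqref{eq:err} and the momentum equation, $q=p-p^{(k)}$ satisfies $\|\nabla q\|_{H^{-1}(\omega_\eps)}=O(\eps^{k-1})$. For $\hat\varphi\in H_0^1(\omega_0)$, the Piola transform $\varphi=\bigl((\det D\Theta_\eps)^{-1}D\Theta_\eps\,\hat\varphi\bigr)\circ\Theta_\eps^{-1}$ satisfies
\[
\int_{\omega_\eps}q\dv\varphi=\int_{\omega_0}(q\circ\Theta_\eps)\dv\hat\varphi,\qquad\|\varphi\|_{H^1}\le C\eps^{-1}\|\hat\varphi\|_{H^1}.
\]
Ne\v cas' inequality $\|\cdot\|_{L^2/\R}\le C\|\nabla\cdot\|_{H^{-1}}$ in the fixed domain $\omega_0$ (see \cite{Te}) gives $\|q\|_{L^2(\omega_\eps)/\R}=O(\eps^{k-2})$. Taking $k=N+3$, we obtain $\|\cQ\|_{L^2(\omega_\eps)/\R}\le C_N\,\eps$.

\end{document}
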